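# Kink–barrier interaction in the sine-Gordon model at arbitrary barrier height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a sine-Gordon kink that meets a smooth single-hump barrier $\mathcal F(x)$ in the gradient term. The barrier is not assumed to be weak or slowly varying. It carries exactly one monotone static kink, a nondegenerate saddle that always has a shape mode below the phonon band. Without dissipation, kinks with less energy than the saddle never pass, whereas sufficiently fast kinks pass and persist for all time. The energy lost by a fast kink tends to an explicit integral of $\mathcal F$. With weak dissipation $\alpha$ and a bias current, the threshold current lies between two constant multiples of $\alpha$. The dynamical proofs use a Lax eigenvalue as an exact collective coordinate.

## 1. Introduction

A fluxon in a curved long Josephson junction is modelled by

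$$\phi_{tt}+\alpha\phi_t-(\mathcal F(x)\phi_x)_x+\sin\phi=-\Gamma, \tag{1}$$

where $\alpha$ is the dissipation and $\Gamma$ is the bias current. Gatlik, Dobrowolski and Kevrekidis [1] studied the barrier

$$\mathcal F=1+\varepsilon\,[\tanh x-\tanh(x-L)]. \tag{2}$$

They found numerically a saddle kink on the barrier, a critical velocity and a threshold current. For small $\varepsilon$ they reproduced the motion with one or two collective coordinates. Later work refined such models and tested them against simulations [2].

The classical theory of these effects is perturbative [3–5]. So are the closest rigorous results known to us. Stuart [6] justified modulation equations for small perturbations over finite times. Alammari and Snelson [7] treated static kinks and their spectra for nearly constant coefficients, including the emergence of an internal mode from the band edge, predicted in [8]. For the opposite geometry of a notch, uniqueness of the static wall is known from micromagnetics [9,10].

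In the present work the barrier has arbitrary height, and all statements are proved for the field equation. There are three results.

1. The saddle is unique, has exactly one unstable mode, and always has a shape mode (Theorem 1). The spectrum reported in [1] does not contain this mode.
2. Slow kinks are blocked and fast kinks are transmitted for all time (Theorem 2). As the velocity tends to 1, the energy lost by the kink tends to
$$\Delta=\int_{-\infty}^{\infty}\Big[1-\cos\big(2\pi\mathcal F^{-1/4}\big)+\frac{\pi^2}{8}\frac{\mathcal F'^2}{\mathcal F^{3/2}}\Big]dx. \tag{3}$$
3. The threshold current is of exact order $\alpha$ as $\alpha\to0$ (Theorem 3). This extends the McLaughlin–Scott scaling [3] to every barrier height.

Several of our tools have precedents. Following a Lax eigenvalue under a perturbation goes back to [4], and Bäcklund transformations were used for stability proofs in [11]. The division of fast scattering into three stages follows [12]. The exponentially weighted energy in Section 3.4 is that of Gallay and Joly [13].

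Section 2 describes the system and its static kink. Section 3 treats the motion, and Section 4 contains our conclusions. Two lemmas are proved in the Appendix.

## 2. System description

We call a smooth function $\mathcal F$ a *barrier* if $\mathcal F-1$, $\mathcal F'$ and $\mathcal F''$ decay exponentially, and $\mathcal F'$ is positive to the left of some point and negative to its right. Thus $\mathcal F>1$, and (2) is a barrier for all $\varepsilon,L>0$. Constants $C,c>0$ depend only on $\mathcal F$ unless stated otherwise.

We write $W(\phi)=1-\cos\phi$ and $K(z)=4\arctan e^z$. The kink is launched from $x_0<0$ with velocity $v$ and Lorentz factor $\gamma=(1-v^2)^{-1/2}$:

$$\phi(0,x)=K(\gamma(x-x_0))-\arcsin\Gamma,\qquad \phi_t(0,x)=-\gamma vK'(\gamma(x-x_0)). \tag{4}$$

The nonlinearity is globally Lipschitz, so the solution is global and retains $H^2\times H^1$ regularity relative to a fixed kink.

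### 2.1 The static kink for $\alpha=0$ and $\Gamma=0$

In place of the energy of a rigid kink, we use the exact potential

$$U(\xi)=\min\Big\{\int\big(\tfrac12\mathcal F\phi'^2+W(\phi)\big)dx:\ \phi(-\infty)=0,\ \phi(\xi)=\pi,\ \phi(+\infty)=2\pi\Big\}.$$

The linearization about a static solution is $\mathcal L=-\partial_x\mathcal F\partial_x+\cos\phi$. Its essential spectrum is $[1,\infty)$.

**Theorem 1.** *For every barrier there is exactly one increasing static solution joining $0$ to $2\pi$. It equals $\pi$ at the only critical point $x_s$ of $U$, and its energy is*

$$E_s=\max U\in\big(8,\ 8\sqrt{\max\mathcal F}\,\big].$$

*The two lowest eigenvalues of $\mathcal L$ satisfy $\lambda_1<0<\lambda_2<1$. If $\max\mathcal F\le13$, there are no other eigenvalues below $1$.*

**Proof.** *Half-line problems.* Truncation and the direct method give a minimizer $\phi_+$ on $[\xi,\infty)$. The function $\eta=\phi_+-\pi$ lies in $(0,\pi)$ for $x>\xi$ and solves $(\mathcal F\eta')'=-\sin\eta$. The flux $\mathcal F\eta'$ decreases to zero, so $\eta$ increases.

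There is no other solution with these bounds and limits. Indeed, suppose $\eta_1>\eta_2$ on a maximal interval. The Wronskian $\mathcal F(\eta_1'\eta_2-\eta_2'\eta_1)$ is nonnegative at its left end and nonpositive at its right end. But it increases strictly, because $\sin\eta/\eta$ decreases.

Since $\mathcal L\eta=\sin\eta-\eta\cos\eta>0$, the operator $\mathcal L$ with a Dirichlet condition at $\xi$ is positive definite. The same statements hold for the minimizer $\phi_-$ on $(-\infty,\xi]$. By the implicit function theorem, $\phi_\pm$ depend smoothly on $\xi$.

With $p_\pm=\mathcal F\phi_\pm'(\xi)>0$, differentiation of the two energies gives

$$U'=(p_+^2-p_-^2)/(2\mathcal F).$$

Increasing static kinks therefore correspond exactly to critical points of $U$. One exists, because $U>8$ and $U\to8$ at $\pm\infty$. A kink of width $\sqrt{\max\mathcal F}$ gives the upper bound on $U$.

*Two identities.* For a static kink put $\Pi=\frac12\mathcal F\phi'^2-W(\phi)$. Then $(\mathcal F\Pi)'=-\mathcal F'W$ and $\Pi(\pm\infty)=0$. Since $\mathcal F$ has a single hump, $\Pi<0$ everywhere. Direct differentiation gives

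$$\mathcal L\sin\tfrac\phi2=\tfrac12\Pi\sin\tfrac\phi2,\qquad (\mathcal L-1)\cos\tfrac\phi2=\tfrac12\Pi\cos\tfrac\phi2. \tag{5}$$

The quadratic form $\mathcal Q$ of $\mathcal L$ is negative on $\sin(\phi/2)$, so $\lambda_1<0$. It is positive definite on the functions vanishing at $\xi$, so $\lambda_2>0$.

*Uniqueness.* At a critical point let $h=-\partial_\xi\phi_\pm$ on the two half-lines. It is continuous, solves $\mathcal Lh=0$ away from $\xi$, and has $h(\xi)=\phi'(\xi)>0$. Hence

$$(p_+-p_-)'=-\mathcal F\,[h'(\xi+)-h'(\xi-)]=\mathcal Q[h]/h(\xi).$$

By the Dirichlet positivity, $h$ minimizes $\mathcal Q$ among functions with the same value at $\xi$. Thus $\mathcal Q[h]\le h(\xi)^2\mathcal Q[\sin(\phi/2)]<0$. Every critical point of $U$ is a strict maximum, so there is only one.

*The shape mode.* Restrict $\cos(\phi/2)$ to either side of $x_s$, where it vanishes, and cut it off at a large distance $R$. By (5), the form of $\mathcal L-1$ on each of these two functions is a negative constant plus $o(1)$ as $R\to\infty$. Their supports are disjoint, so $\lambda_2<1$.

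*The count.* Let $\eta=|\phi-\pi|$ and $\eta_0=\pi/2-1$. Impose Dirichlet conditions at the two points where $\eta=\eta_0$. On the outer intervals,

$$(\mathcal L-1)(\eta-\eta_0)=(1+\cos\eta)\big(\tan\tfrac\eta2-\eta+\eta_0\big)\ge0,$$

so $\mathcal L-1\ge0$ there.

On the middle interval use $s=\int dx/\mathcal F$. The form of $\mathcal L-1$ becomes $\int(h_s^2-\mathcal FWh^2)\,ds$. From $(\frac12\phi_s^2-W)'=(\mathcal F-1)\phi'\sin\phi$ we get $\phi_s\ge\sqrt{2W}=2\cos(\eta/2)$. The interval thus has $s$-length at most $\eta_0/\cos(\eta_0/2)<0.6$. Since $\mathcal FW\le26<(\pi/0.6)^2$, the form is nonnegative there too.

Hence $\mathcal L-1\ge0$ on a subspace of codimension two. ∎

For the barrier (2), the count covers all $L$ and all $\varepsilon\le6$. In [1] the second mode of the two-coordinate model was associated with the band edge. Theorem 1 shows that the field equation has a true bound state below that edge.

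### 2.2 The equation with dissipation and external forcing

Let $w=\sqrt{\mathcal F}$, $y=\int_0^xdx'/w$ and $b=w_y/w$. Put $\beta=\arcsin\Gamma$ and $u=\phi+\beta$, so that $u$ joins $0$ to $2\pi$. Equation (1) becomes

$$u_{tt}-u_{yy}+\sin u=f:=bu_y-\alpha u_t-\Gamma S(u),\qquad S=W-\tan\tfrac\beta2\,\sin u. \tag{6}$$

Note that $|S|\le C\sqrt W$ and that $S$ has mean 1 over a period. We introduce

$$D=\partial_t+\partial_y,\qquad q=u_y-u_t,\qquad n=u_y+u_t,\qquad j=-u_tu_y,$$

$$\mathcal H=\tfrac14q^2+\tfrac14n^2+W(u),\qquad E=\int w\mathcal H\,dy,\qquad P=\int W(u)\,dy.$$

Then $Dq=\sin u-f$. We use two elementary facts.

**(E1)** We have $|j|\le\mathcal H$ and

$$(w\mathcal H)_t+(wj)_y=-\alpha wu_t^2-\Gamma wSu_t\le C\Gamma w\mathcal H.$$

So the energy on the whole line, or in a region $y\ge y_1+t$, grows at most by the factor $e^{C\Gamma t}$. This remains true with a weight $e^{\kappa(y-t)}$, $\kappa>0$.

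**(E2)** On any interval, $\int2|\sin(u/2)|\,|u_y|\,dy\le\int\mathcal H\,dy$. Each passage of $u$ across $[m\pi,(m+1)\pi]$ therefore costs energy at least 4. In particular $\sup|u|\le CE$.

## 3. Description of the kink motion

### 3.1 Exact collective coordinates

Let $\Theta=K/2$ and

$$Q_{a,X}(y)=2a\operatorname{sech}\frac{a(y-X)}2,\qquad \tfrac14\|Q_{a,X}\|^2=4a,$$

where $\|\cdot\|$ is the norm of $L^2(dy)$. At each time we seek a number $a$ and a function $\theta$ such that

$$2\theta_y=q-a\sin\theta+a^{-1}\sin(u-\theta),\qquad\theta(-\infty)=0,\quad\theta(+\infty)=\pi. \tag{7}$$

This is the spatial half of the Bäcklund transformation, or equivalently the Lax eigenvalue problem in an angular variable. A free kink solves it with $\theta=u/2$ and $a=\sqrt{(1+v)/(1-v)}$. As in inverse scattering theory, we call $4(a+1/a)$ the *energy of the kink*.

To define the position, fix a smooth nonincreasing $h$ with $h=1$ for $\theta\le\pi/4$ and $h(\pi-\theta)=1-h(\theta)$. Set

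$$X=\int\big(h(\theta)-\mathbf 1_{y<0}\big)dy,\qquad z=\frac{a(y-X)}2,\qquad d^2=\tfrac14\|q-Q_{a,X}\|^2+\tfrac14\|n\|^2+P.$$

**Lemma 1.** *There is $\delta_0>0$ with the following property. Let $a_0\ge1/\delta_0$, $Q_0=Q_{a_0,X_0}$ and $\|q-Q_0\|^2+P\le\delta_0a_0$. Put*

$$\mu=\sqrt{(1+P)/a_0},\qquad\delta=a_0^{-1/2}\|q-Q_0\|+\mu/a_0,\qquad J=\{|y-X_0|\le a_0^{-1/2}\}.$$

*Then (7) has a locally unique solution, which is $C^1$ in $(u,q)$, and*

(i) $|a/a_0-1|+a_0|X-X_0|+\|\theta-\Theta(z)\|_{H^1(dz)}\le C\delta$;

(ii) $c\|q-Q_{a,X}\|^2-C\mu\le\frac14\|q\|^2-4a\le C\|q-Q_0\|^2+C\mu$;

(iii) $-C\mu\le\frac14\int_Jq^2dy-4a\le C\int_J(q-Q_0)^2dy+C\mu$.

For fast kinks we put $\ell=\log^2\gamma$ and assume the following.

**(H)** The factor $\gamma$ is large and $x_0\le-2\ell$. Either $\alpha=\Gamma=0$, or else $\gamma v=\pi\Gamma/(4\alpha)$, $\Gamma\le1/\gamma$ and $\Gamma|x_0|\le\gamma^{-1/2}$.

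The relation $\gamma v=\pi\Gamma/(4\alpha)$ defines the stationary velocity of [3], which is also the launch velocity in [1]. All estimates below are uniform under (H). A quantity is *negligible* if it is $O(\gamma^{-N})$ for every $N$.

**Lemma 2.** *Assume (H). While $\gamma\le a\le3\gamma$, $d^2\le\sqrt\gamma$ and $|X|\ge\ell/2$,*

$$\dot a=\frac\pi2\Gamma-\alpha a+O\big(\Gamma(1+d)\gamma^{-1/2}\big)+O\big(\gamma e^{-c|X|}\big),\qquad\dot X=1+O(\gamma^{-2}). \tag{8}$$

These equations also control the radiation. Since $w\ge1$, Lemma 1(ii) gives, for a suitable fixed $C_1$,

$$d^2\le CR,\qquad R:=E-4a+C_1\gamma^{-1/2}. \tag{9}$$

We have $|u_t|+|u_y|\le Q_{a,X}+|q-Q_{a,X}|+|n|$ and $\int Q_{a,X}\,dy=4\pi$. Together with $\alpha\gamma\le C\Gamma$, (E1) and (E2) then give

$$|\dot E|\le C\Gamma(1+d^2),\qquad\sup|u|\le C(1+d^2). \tag{10}$$

Consequently,

$$\dot R\le C\Gamma(1+R)+C\gamma e^{-c|X|}. \tag{11}$$

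While the conditions of Lemma 2 hold, Lemma 1 can be reapplied at each time, so $a$ and $X$ can be continued.

### 3.2 Passage of a fast kink

Let $y_0=y(x_0)$ and $M=(\Delta+3)/\pi$. Put $T=M/\Gamma$, with $T=\infty$ if $\Gamma=0$.

**Proposition.** *Assume (H). Up to time $T$ we have $\|n\|+P+\sup|u|\le C$ and $E\le C\gamma$. There is a time $t_2<T$ such that, from $t_2$ up to $T$, equations (8) hold, $d\le C$, and*

$$X=y_0+t+O(\gamma^{-3/2}+t\gamma^{-2}),\qquad 4a=8\gamma-\Delta+O(\gamma^{-1/5}). \tag{12}$$

**Proof.** *Approach.* The data (4) have energy $8\gamma$ up to a negligible error, and $\|q-Q_{2\gamma,y_0}\|^2+\|n\|^2+P\le C/\gamma$. Lemma 1 gives $X(0)=y_0+O(\gamma^{-2})$, $4a(0)=8\gamma+O(\gamma^{-1/2})$ and $R(0)\le C\gamma^{-1/2}$.

Apply (8)–(11) until the time $t_1$ at which $X=-\ell$. The barrier terms have negligible time integrals, and $\Gamma t_1\le C\gamma^{-1/2}$. The conditions of Lemma 2 therefore persist. With $a_1=a(t_1)$,

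$$R(t_1)\le C\gamma^{-1/2},\qquad4a_1=8\gamma+O(\gamma^{-1/2}).$$

*Crossing.* On the barrier we do not use (7). Instead we transport the profile along characteristics. For $t_1\le t\le t_2:=t_1+2\ell$, let

$$Z=-\ell+t-t_1,\qquad Q=Q_{a_1,Z},\qquad r=\sqrt w\,q-Q,$$

$$\mathcal R=\tfrac14\|r\|^2+\int w\big(\tfrac14n^2+W\big)dy=E-4a_1-\tfrac12\int rQ\,dy. \tag{13}$$

Initially $\mathcal R\le C\gamma^{-1/2}$. We work under the provisional bound $\mathcal R\le\ell^2$. Then (10) holds with $\mathcal R$ in place of $d^2$, so $E=8\gamma+O(\gamma^{-1/2})$.

Put $\tilde u=u-2\pi$ and $k=(\sqrt w)_y=\frac12\sqrt w\,b$. From $Dq=\sin u-f$, $DQ=0$ and $n=D\tilde u$ we obtain

$$D(r+k\tilde u)=\sqrt w\sin u+k_y\tilde u+\sqrt w\,(\alpha u_t+\Gamma S). \tag{14}$$

Let $J=\{|y-Z|\le a_1^{-1/2}\}$. Outside $J$ the profile $Q$ is negligible. By (E1), the energy to the right of $J$ stays below $C\gamma^{-1/2}$. By (E2), $|\tilde u|\le C\gamma^{-1/4}$ there. Integrating $u_y=\frac12\big(w^{-1/2}(Q+r)+n\big)$ from the right end of $J$ gives, on $J$,

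$$\tilde u=w(Z)^{-1/2}\Big[K\big(\tfrac{a_1}2(y-Z)\big)-2\pi\Big]+O(\ell\gamma^{-1/4}). \tag{15}$$

Thus, to leading order, the jump of the field is reduced by the factor $\mathcal F^{-1/4}$.

Multiply (14) by $Q/2$ and integrate, using $\frac12Q\,dy=dK$. The last term of (14) contributes $O(\Gamma)$. The other two are evaluated by (15):

$$\frac d{dt}\,\frac12\int(r+k\tilde u)Q\,dy=-\Big[wW\big(2\pi w^{-1/2}\big)+2\pi^2k_yw^{-1/2}\Big]_{y=Z}+O(\ell\gamma^{-1/4}).$$

Inserting this into (13) yields

$$\mathcal R(t)=\frac12\int k\tilde uQ\,dy+\int_{-\ell}^{Z}\Big[wW\big(2\pi w^{-1/2}\big)+2\pi^2k_yw^{-1/2}\Big]dy+O(\gamma^{-1/5}).$$

Hence $\mathcal R\le C$, which justifies the provisional bound. At $t_2$ the first term is negligible. Integration by parts gives $\int k_yw^{-1/2}dy=\frac14\int b^2dy$. Since $dx=w\,dy$ and $b=w_x$, we arrive at

$$\mathcal R(t_2)=\Delta+O(\gamma^{-1/5}).$$

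It remains to show that this energy has left the kink. On $J$ the right side of (14) is bounded by $C+C\alpha|u_t|$. Integration along characteristics gives $\|r(t_2)\|_{L^2(J)}\le C\ell\gamma^{-1/4}$.

At $t_2$, the function $w-1$ is negligible on $J$, and Lemma 1 applies with $(a_0,X_0)=(a_1,\ell)$. Part (iii) and (13) give

$$4a(t_2)=4a_1+\tfrac12\int rQ\,dy+O(\ell^2\gamma^{-1/2})=8\gamma-\Delta+O(\gamma^{-1/5}).$$

Part (i) gives $X(t_2)=\ell+O(\gamma^{-3/2})$. In particular $R(t_2)\le C$.

*Escape.* We return to (8)–(11). Since $\dot X\ge1/2$, the barrier terms again have negligible time integrals, even on an infinite interval. Since $\Gamma t\le M$, we obtain $R\le C$ and $|a-2\gamma|\le C$ up to time $T$. The conditions of Lemma 2 therefore persist.

Finally, $\frac\pi2\Gamma-\alpha a=\alpha(2\gamma v-a)=O(\Gamma/\gamma)$. So $a$ changes by only $O(\gamma^{-1/2})$ after $t_2$, which proves (12). ∎

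### 3.3 The non-dissipative case

**Theorem 2.** *Let $\mathcal F$ be any barrier and let $\alpha=\Gamma=0$.*

(a) *If $v<\sqrt{1-64/E_s^2}$ and $|x_0|$ is large enough, then $\phi(t,x_s)>\pi$ for all $t\ge0$. The kink never passes the saddle position.*

(b) *There is $\gamma_0$ such that the kink is transmitted whenever $\gamma\ge\gamma_0$ and $x_0\le-2\log^2\gamma$. For all times after the crossing, $d\le C$ and $\dot X=1+O(\gamma^{-2})$. The energy of the kink converges, and*

$$\lim_{t\to\infty}4(a+1/a)=8\gamma-\Delta+O(\gamma^{-1/5}).$$

**Proof.** In (a), the conserved energy tends to $8\gamma<E_s$ as $x_0\to-\infty$. Initially $\phi(0,x_s)>\pi$, and $\phi(t,x_s)=\pi$ would force $E\ge U(x_s)=E_s$.

Part (b) is the Proposition with $T=\infty$. The limit exists because $\dot a$ is integrable by (8). ∎

For $\mathcal F=1+\varepsilon g$, formula (3) becomes

$$\Delta=\frac{\pi^2}8\varepsilon^2\int(g^2+g'^2)\,dx+O(\varepsilon^3).$$

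The one-coordinate model of [1] predicts no loss. By Theorem 2 the true loss is positive for fast kinks and does not vanish as $v\to1$.

### 3.4 The case with weak dissipation and external forcing

We follow the leading edge $Y(t)=\sup\{y:u(t,y)\le\pi\}$. Put

$$E_*=\min(E_s,16),\qquad A_*=\frac4\pi\sqrt{\frac{E_*^2}{64}-1}.$$

For the barrier (2), $E_*=E_s$ whenever $\varepsilon\le3/2$.

**Theorem 3.** *For every barrier there is a constant $A_+$ with the following property. Fix $A_-<A_*$ and let $\alpha>0$ be sufficiently small. Launch the kink with its stationary velocity from a point with $\log^2(1/\alpha)\le|x_0|\le\alpha^{-1/4}$.*

(a) *If $0\le\Gamma\le A_-\alpha$, the kink is trapped: $\sup_tY(t)<\infty$ and $\int_0^\infty\|u_t\|^2dt<\infty$.*

(b) *If $A_+\alpha\le\Gamma\le\sqrt\alpha$, it is transmitted: $\liminf_{t\to\infty}Y(t)/t\ge1/2$.*

Thus the current $\Gamma_c$ at which trapping first fails satisfies

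$$(A_*-o(1))\,\alpha\le\Gamma_c\le A_+\alpha\qquad(\alpha\to0).$$

Both parts use the tilted potential

$$V(u)=W+\Gamma\big(\tilde u-\sin u-\tan\tfrac\beta2\,W\big),\qquad \tilde u=u-2\pi,$$

for which $V'=\sin u+\Gamma S$. For small $\Gamma$ it satisfies:

- $-2\Gamma|\tilde u|\le V\le CW+2\Gamma|\tilde u|$ everywhere;
- $V\ge0$ for $u\ge\pi$;
- $V\le CW$ for $|\tilde u|\le\pi$.

With $\mathcal H_\Gamma=\frac12(u_t^2+u_y^2)+V$ and $\mathcal T=\frac12(u_t^2+u_y^2)-V$, equation (6) gives

$$(w\mathcal H_\Gamma)_t+(wj)_y=-\alpha wu_t^2,\qquad(wj)_t+(w\mathcal T)_y=-\alpha wj+w_y(\mathcal T-u_y^2). \tag{16}$$

**Proof of (a).** The assumption gives $8\gamma\le E_*-2\eta$ for some $\eta>0$ depending on $A_-$. Let $y_s=y(x_s)$ and

$$\mathcal E=\int w\big(\mathcal H_\Gamma+2\pi\Gamma\,\mathbf 1_{y<y_s}\big)dy.$$

Then $\dot{\mathcal E}=-\alpha\int wu_t^2\,dy$. Both $\mathcal E(0)$ and $E(0)$ equal $8\gamma+o(1)$, because $|x_0|\to\infty$ and $\Gamma|x_0|\to0$.

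As long as $E\le E_*-\eta$, we have $u(t,y_s)>\pi$, as in Theorem 2(a). Also $E\le16-\eta$. By (E2), $u>-\pi$ everywhere and $u\ge c_\eta>0$ on $y>y_s$.

It follows that $V+2\pi\Gamma\,\mathbf 1_{y<y_s}\ge(1-C_\eta\Gamma)W$. Hence

$$(1-C_\eta\Gamma)E\le\mathcal E\le8\gamma+o(1).$$

This improves the assumed bound on $E$, which therefore holds for all time. Since $\mathcal E\ge0$, the total dissipation is finite.

If $Y>y_s$, then (E2) also keeps $u$ away from $2\pi$ on $[y_s,Y]$. So $W$ is bounded below there, and $Y\le y_s+C_\eta$. ∎

**Proof of (b).** For large $A_+$ the assumptions imply $\gamma\le\alpha^{-1/2}$ and (H). Below, $o(1)$ refers to $\gamma\to\infty$.

After time $T$ we no longer control the radiation behind the kink. We show instead that a weighted energy has become negative by then, and that it stays negative.

Let $\kappa=\ell\Gamma$ and define $\nu\in(0,1)$ by $\kappa(1-\nu^2)=\alpha\nu$. Then $\nu=1-o(1)$ and $\kappa(1-\nu)=(\frac12+o(1))\alpha$. Put

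$$\rho=e^{\kappa(y-y_0-\nu t)},\qquad I=\int\rho w\mathcal H_\Gamma\,dy,\qquad G=\int\rho w(\mathcal H_\Gamma-\nu j)\,dy.$$

These integrals converge by (E1). The first identity in (16) gives

$$\dot I=-\frac\kappa\nu G+\alpha\int\rho w\big(\tfrac12qn+V\big)dy. \tag{17}$$

*Step 1: $G$ becomes negative.* For $t\le T$, the weighted energy in $y\ge y_0+t+1$ is negligible by (E1). On the complementary region, $\rho\le2$ and $\int\rho\,dy\le2/\kappa$. By the Proposition, the term $\Gamma|\tilde u|$ therefore contributes $O(1/\ell)$ to each weighted integral. In particular,

$$I(0)=8\gamma+o(1),\qquad G\ge-C/\ell\quad\text{on }[0,T].$$

The last term of (17) has time integral $O(\alpha T\sqrt\gamma)=o(1)$.

At time $T$, consider the window $J$ centred at $X(T)$. By (12), and since $\alpha T=\pi M/(4\gamma v)$, we have on this window

$$\log\rho=\kappa(1-\nu)T+O(\kappa\gamma^{-1/2}+\kappa T\gamma^{-2})=\frac{\pi M+o(1)}{8\gamma}.$$

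Lemma 1(iii) and (12) now give

$$I(T)\ge\tfrac14\int_J\rho q^2dy-o(1)\ge8\gamma-\Delta+\pi M-o(1)=8\gamma+3-o(1).$$

Integrating (17), we find $\frac\kappa\nu\int_0^TG\,dt\le-3+o(1)$. For a small fixed $\tau>0$, the interval $[0,\tau T]$ contributes at least $-C\tau M\ge-1$. So there is $t_*\in[\tau T,T]$ with

$$G(t_*)\le-\frac1{2M\ell}. \tag{18}$$

*Step 2: the sign persists.* Let $\zeta$ be a smooth cutoff with $\zeta=0$ for $y\le1/\kappa$, $\zeta=1$ for $y\ge2/\kappa$, and $|\zeta_y|\le C\kappa$. Define $G_\zeta$ like $G$, with the weight $\zeta\rho$. From (16) and the choice of $\nu$,

$$\dot G_\zeta=-(\kappa\nu+\alpha)\int\zeta\rho w(u_t+\nu u_y)^2dy+\int\zeta_y\rho w(j-\nu\mathcal T)\,dy-\nu\int\zeta\rho w_y(\mathcal T-u_y^2)\,dy.$$

Since $\kappa|y_0|=o(1)$, we have $\rho\le Ce^{-\kappa\nu t}$ for $y\le2/\kappa$. Since $\kappa$ is small, we have $\rho|w_y|\le C\kappa e^{-\kappa\nu t}e^{-cy}$ for $y\ge1/\kappa$. By (E1) and (E2), $E+\sup|u|\le C\gamma e^{C\Gamma t}$ for all time. As $\kappa\gg\Gamma$, it follows that

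$$|G-G_\zeta|\le C\gamma e^{-\kappa t/2},\qquad\dot G_\zeta\le C\kappa\gamma e^{-\kappa t/2}.$$

Now $\kappa t_*\ge\tau M\ell$, so $\gamma e^{-\kappa t_*/2}$ is negligible. Together with (18), this gives $G_\zeta(t)\le-1/(4M\ell)$ for all $t\ge t_*$.

*Step 3: the edge advances.* We have $\mathcal H_\Gamma-\nu j\ge V$, and $V\ge0$ for $y>Y$. Therefore

$$-\frac1{4M\ell}\ge G_\zeta(t)\ge-\frac C\ell\,\gamma\,e^{C\Gamma t}e^{\kappa(Y-y_0-\nu t)}.$$

Taking logarithms gives $\liminf Y(t)/t\ge\nu-C/\ell\ge1/2$. ∎

The proof of (a) also applies to a kink placed at rest at a fixed large distance from the barrier. Such a kink is held for all $\Gamma$ below a constant independent of $\alpha$. For small $\alpha$ and $A_+\alpha\le\Gamma\le\sqrt\alpha$, the barrier thus holds a resting kink but not an arriving one. The static and dynamic thresholds are of different orders in $\alpha$.

## 4. Conclusions and Future Work

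The saddle, the blocking of slow kinks, the transmission of fast kinks and the current threshold observed in [1] for weak barriers all exist at every barrier height. Two further features appear. The saddle always has a shape mode, and an ultrarelativistic kink loses the finite energy (3).

Some questions remain open. We have not shown that a single critical velocity or current separates the two regimes, and the constants $\gamma_0$ and $A_+$ are not explicit. For a high barrier, radiation might produce several transmission windows in the intermediate range. Discontinuous barriers are not covered, since the crossing argument uses the smoothness of $\mathcal F$.

## 5. Appendix: Proofs of Lemmas 1 and 2

Throughout, $\chi=u-\theta$. Recall that $\Theta'=\sin\Theta=\operatorname{sech}z$ and $\cos\Theta=-\tanh z$.

**Existence and part (i).** Use the variable $z=a_0(y-X_0)/2$ for the moment, and write $\theta=\Theta+\vartheta$, $a=a_0(1+m)$. Equation (7) reads

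$$\theta_z+(1+m)\sin\theta-\frac q{a_0}-\frac{\sin\chi}{a_0^2(1+m)}=0.$$

At $(\vartheta,m)=(0,0)$ the left side is $O(\delta)$ in $L^2(dz)$. On a small ball in $H^1\times\mathbb R$, its derivative is uniformly close to

$$(\vartheta,m)\mapsto\vartheta_z-\tanh z\,\vartheta+m\operatorname{sech}z.$$

This map is an isomorphism onto $L^2$. For a right side $F$, its inverse is

$$m=\tfrac12\int F\operatorname{sech}z\,dz,\qquad\vartheta=\cosh z\int_{-\infty}^z(F-m\operatorname{sech}z')\operatorname{sech}z'\,dz'.$$

The implicit function theorem gives the solution, with $|m|+\|\vartheta\|_{H^1}\le C\delta$. The definition of $X$ gives $a_0|X-X_0|\le C\delta$. Recentring at $(a,X)$ proves (i). From now on $z=a(y-X)/2$ and $\vartheta=\theta-\Theta(z)$.

**Part (ii).** Let $\sigma=2\theta_y-a\sin\theta$. Since $\int\theta_y\sin\theta\,dy=2$,

$$\|2\theta_y+a\sin\theta\|^2=\|\sigma\|^2+16a.$$

Using (7) and $\|\sin\chi\|\le C\sqrt{1+P}$, we get

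$$\tfrac14\|q\|^2=4a+\tfrac14\|\sigma\|^2+O(\mu). \tag{19}$$

Moreover, $\sigma/a=\vartheta_z+\tanh z\,\vartheta+O(\vartheta^2)$. The operator $\partial_z+\tanh z$ maps $H^1$ onto $L^2$, with kernel spanned by $\operatorname{sech}z$. The definition of $X$ gives $\int h'(\Theta)\vartheta\,dz=O(\|\vartheta\|_{H^1}^2)$, while $\int h'(\Theta)\operatorname{sech}z\,dz=-1$. Hence $\|\sigma\|$ is comparable to $\sqrt a\,\|\vartheta\|_{H^1(dz)}$.

Part (i) and (19) now give the upper bound in (ii). The lower bound follows from (19) and

$$q-Q_{a,X}=a(\vartheta_z+\sin\theta-\sin\Theta)-a^{-1}\sin\chi.$$

**The linearized equation.** Consider, for $\varrho\in H^1$ and $a'\in\mathbb R$,

$$2\varrho_y+(a\cos\theta+a^{-1}\cos\chi)\varrho+a'(\sin\theta+a^{-2}\sin\chi)=F. \tag{20}$$

Its integrating factor is

$$\Phi(z)=\exp\int_0^z(\cos\theta+a^{-2}\cos\chi)\,dz'.$$

By (i), $|\Phi-\operatorname{sech}z|\le C\delta e^{-|z|/2}$. Integration of (20) gives

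$$a'=\frac{\int F\Phi\,dz}{2+O(\delta)},\qquad\sup_{|z|\le2}|\varrho|\le\frac Ca\int|F|\Phi\,dz. \tag{21}$$

**Part (iii).** Keep $u$ fixed and deform $q$ linearly to $q^\flat=Q_0+\mathbf 1_J(q-Q_0)$. The derivative of $(\theta,a)$ along this path solves (20), with $F$ supported outside $J$. There $|z|\ge c\sqrt{a_0}$. By (21), $a$ changes by at most $Ca_0e^{-c\sqrt{a_0}}$. Applying (ii) to $q^\flat$ proves (iii). ∎

**Proof of Lemma 2.** Put $\varrho=D\theta-a^{-1}\sin\chi$ and apply $D$ to (7). Use $Dq=\sin u-f$ and the relation

$$2\chi_y=n+a\sin\theta-a^{-1}\sin\chi,$$

which follows from (7). The terms free of $\varrho$, $\dot a$ and $f$ cancel, because $\sin u=\sin\theta\cos\chi+\cos\theta\sin\chi$. What remains is exactly (20), with

$$a'=\dot a,\qquad F=-f=\Gamma S+\alpha u_t-bu_y.$$

Lemma 1, centred at $(a,X)$, applies with $\delta\le C\delta_1$, where $\delta_1=(1+d)\gamma^{-1/2}$. In $L^2(dz)$,

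$$u_z=K'(z)+O(\delta_1),\qquad u_t/a=-\operatorname{sech}z+O(\delta_1).$$

The first relation gives $u=\text{const}+K(z)+O(\delta_1\sqrt{|z|})$. Since $S$ has mean 1, the constant drops out of the next integral:

$$\int S\Phi\,dz=\tfrac12\int_0^{2\pi}S\,du+O(\delta_1)=\pi+O(\delta_1).$$

Similarly $\int u_t\Phi\,dz=-2a+O(a\delta_1)$. The exponential decay of $b$ and $\Phi$, with the Cauchy–Schwarz inequality, gives

$$\int|bu_y|\Phi\,dz\le Cae^{-c|X|}.$$

Substitution into (21) proves the equation for $\dot a$.

Finally, the definition of $X$ gives

$$\dot X=1+\int h'(\theta)\,(a^{-1}\sin\chi+\varrho)\,dy.$$

The integrand is supported in $|z|\le2$, an interval of $y$-length $8/a$. There $|\varrho|\le C/a$ by (21). Hence $\dot X=1+O(\gamma^{-2})$. ∎
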